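\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal hypersurfaces and total curvature]{Minimal hypersurfaces of $\mathbb{S}^{4}$ with zero Gauss-Kronecker curvature and the Cohn-Vossen inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the theorem of Hasanis, Savas-Halilaj and Vlachos on complete minimal hypersurfaces of $\mathbb{S}^{4}$ with zero Gauss-Kronecker curvature from the classical theorems of Cohn-Vossen and Bonnet on positively curved surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss parametrization of Dajczer and Gromoll \cite{DG} recovers a hypersurface of constant relative nullity from its Gauss image. For minimal hypersurfaces of $\mathbb{S}^{4}$ it works as follows. Let $g:V\rightarrow \mathbb{S}^{4}$ be a minimal surface with unit normal bundle $\mathcal{N}$, Gaussian curvature $\mathcal{K}$ and normal curvature $\mathcal{K}_{n}$. Its \textit{polar map} is $\Psi :\mathcal{N}\rightarrow \mathbb{S}^{4}$, $\Psi (y,w)=w$. When $\mathcal{K}_{n}$ has no zeros, $\Psi $ is a minimal immersion whose Gauss-Kronecker curvature vanishes. Compact minimal hypersurfaces with vanishing Gauss-Kronecker curvature were described in these terms by de Almeida and Brito \cite{AB} in the absence of totally geodesic points, and by Ramanathan \cite{R} in general.

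Recall that $g$ is \textit{superminimal} when $\mathcal{K}_{n}^{2}=(1-\mathcal{K})^{2}$. Our aim is to give a simpler proof of the following result of Hasanis, Savas-Halilaj and Vlachos \cite{HSV} on the complete case.

\medskip
\noindent \textbf{Theorem.} \textit{Let $M^{3}$ be a connected, complete Riemannian manifold and $f:M^{3}\rightarrow \mathbb{S}^{4}$ a minimal isometric immersion whose Gauss-Kronecker curvature vanishes identically. Assume that the squared length $S$ of the second fundamental form satisfies $S>0$ and $\sup S<\infty $. Then there is a superminimal immersion $g:V\rightarrow \mathbb{S}^{4}$, with positive normal curvature, whose polar map has image $f(M^{3})$. If also $\inf S>0$, then $f(M^{3})$ is compact and $V$ is diffeomorphic to $\mathbb{S}^{2}$.}
\medskip

The statement in \cite{HSV} also allows $V$ to be $\mathbb{RP}^{2}$. We do not need this alternative, since the surface constructed below is oriented.

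The proof in \cite{HSV} uses moving frames on $M^{3}$ to show that two connection coefficients are harmonic, fixes the sign of one of them by a Riccati equation, and builds from them a solution of $\Delta h\geq 2h^{2}$. Superminimality then comes from a Liouville theorem of Cheng and Yau \cite{CY}. The extension to higher codimension by Dajczer, Kasioumis, Savas-Halilaj and Vlachos \cite{DKSV} has the same core, with the Omori-Yau maximum principle as its analytic tool.

We replace all of these steps by one observation. If $g$ were not superminimal, an open subset of $V$ would carry explicit complete metrics of positive curvature and arbitrarily large total curvature, which the Cohn-Vossen inequality forbids. No maximum principle or elliptic estimate is involved.

This observation appears to be new, while the other ingredients are known and are reproved here. The passage from $f$ to $g$ follows \cite{DG} and \cite{HSV}. From \cite{HSV} we also take the ideas of proving completeness by lifting curves and compactness by a conformal change of metric. Complete conformal metrics built from the second fundamental form are an old device in rigidity problems; see Klotz and Osserman \cite{KO}.

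\section{Preliminaries}

Let $g:V\rightarrow \mathbb{S}^{4}$ be a minimal surface, with induced metric $ds^{2}$, area element $d\sigma $, Laplacian $\Delta $ and second fundamental form $\alpha $. Write $B_{w}$ for the shape operator in the normal direction $w$; its eigenvalues are $\pm \Vert B_{w}\Vert $. Given local orientations of the tangent and normal bundles, and positive orthonormal frames $(v_{1},v_{2})$ and $(v_{3},v_{4})$ of them, the normal curvature is
\begin{equation*}
\mathcal{K}_{n}=-\langle [B_{v_{3}},B_{v_{4}}]v_{1},v_{2}\rangle =-d\omega (v_{1},v_{2}),\qquad \omega :=\langle dv_{3},v_{4}\rangle .
\end{equation*}
The second equality is the Ricci equation.

At a point of $V$, let $\kappa $ and $\mu $ be the maximum and the minimum of $\Vert B_{w}\Vert $ over the unit normals $w$. Choose the frames at that point so that $B_{v_{3}}v_{1}=\kappa v_{1}$. Maximality forces the diagonal of $B_{v_{4}}$ to vanish, so
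\begin{equation}
B_{v_{3}}\sim \begin{pmatrix}\kappa & 0\\ 0 & -\kappa \end{pmatrix},\qquad
B_{v_{4}}\sim \pm \begin{pmatrix}0 & \mu \\ \mu & 0\end{pmatrix}.  \label{frame}
\end{equation}
Hence $\mathcal{K}=1-\kappa ^{2}-\mu ^{2}$ and $\mathcal{K}_{n}=\pm 2\kappa \mu $.

Suppose now that $\mathcal{K}_{n}>0$, and put
\begin{equation*}
a:=\kappa +\mu ,\qquad b:=\kappa -\mu .
\end{equation*}
Then $a>b\geq 0$ and $(1-\mathcal{K})^{2}-\mathcal{K}_{n}^{2}=a^{2}b^{2}$, so $g$ is superminimal exactly when $b\equiv 0$. We need the following standard facts (cf. \cite{TG}, \cite{V}): $a$ is smooth, $b$ is locally Lipschitz and is smooth where it is positive, and
\begin{equation}
\Delta \log a=2\mathcal{K}-\mathcal{K}_{n}\ \text{ on }V,\qquad \Delta \log b=2\mathcal{K}+\mathcal{K}_{n}\ \text{ on }\{b>0\}.  \label{lap}
\end{equation}
To verify them, take a positively oriented complex coordinate $z$ with $ds^{2}=\rho ^{2}|dz|^{2}$ and any smooth positive orthonormal normal frame $(v_{3},v_{4})$. Extend $\alpha $ and the inner product complex bilinearly, and set $\varphi _{\pm }:=2\langle \alpha (\partial _{z},\partial _{z}),v_{3}\pm iv_{4}\rangle $. Rotating the frames does not change $|\varphi _{\pm }|$, so \eqref{frame} gives
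\begin{equation*}
|\varphi _{+}|=\rho ^{2}a,\qquad |\varphi _{-}|=\rho ^{2}b.
\end{equation*}
This proves the regularity claims. By minimality, the Codazzi equation reads $\nabla _{\partial _{\bar{z}}}^{\perp }\left( \alpha (\partial _{z},\partial _{z})\right) =0$, that is, $\partial _{\bar{z}}\varphi _{\pm }=\mp i\omega (\partial _{\bar{z}})\varphi _{\pm }$. Thus, where $\varphi _{\pm }\neq 0$,
\begin{equation*}
\Delta \log |\varphi _{\pm }|=\pm 4\rho ^{-2}\operatorname{Im}\partial _{z}\left( \omega (\partial _{\bar{z}})\right) =\pm d\omega (v_{1},v_{2})=\mp \mathcal{K}_{n}.
\end{equation*}
Since $\Delta \log \rho =-\mathcal{K}$, this is \eqref{lap}.

By the \textit{curvature form} of a metric we mean its Gaussian curvature times its area element. For $e^{2\psi }ds^{2}$ it equals $(\mathcal{K}-\Delta \psi )\,d\sigma $. So, for constants $p$ and $q$, the metric $a^{p}b^{-q}ds^{2}$ has curvature form
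\begin{equation}
\left( (1-p+q)\,\mathcal{K}+\frac{p+q}{2}\,\mathcal{K}_{n}\right) d\sigma .  \label{form}
\end{equation}
This holds on $\{b>0\}$, and on all of $V$ when $q=0$.

We turn to the hypersurface. Let $f:M^{3}\rightarrow \mathbb{S}^{4}$ be a connected, complete minimal hypersurface with zero Gauss-Kronecker curvature and $S>0$. Its principal curvatures are $\lambda ,0,-\lambda $, where $\lambda =\sqrt{S/2}$. Passing to the universal cover changes neither $f(M^{3})$ nor the range of $S$. We may therefore assume that there are a global unit normal $\xi $, with shape operator $A$, and a global unit vector field $e$ spanning $\ker A$. For every tangent vector $X$, the Codazzi equation gives
\begin{equation*}
-\langle A\nabla _{e}e,X\rangle =\langle (\nabla _{e}A)e,X\rangle =\langle (\nabla _{X}A)e,e\rangle =0.
\end{equation*}
As $\nabla _{e}e\perp e$, it follows that $\nabla _{e}e=0$. Together with $Ae=0$, this shows that the flow $\phi _{t}$ of $e$, which exists for all $t$ by completeness, satisfies
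\begin{equation}
f\circ \phi _{t}=\cos t\,f+\sin t\,df(e),\qquad \xi \circ \phi _{t}=\xi .  \label{flow}
\end{equation}

\section{Proof Of The Theorem}

We first transfer the hypotheses to the Gauss image. We shall use the fact that a Riemannian manifold is complete if and only if every curve of finite length, parametrized on $[0,1)$, converges.

\begin{lemma}
Let $f$ be as at the end of Section 2. There are a connected oriented surface $V$ and a minimal immersion $g:V\rightarrow \mathbb{S}^{4}$ with $\mathcal{K}_{n}>0$ such that:

\noindent $(i)$ The polar map of $g$ has image $f(M^{3})$.

\noindent $(ii)$ $\inf (2/S)\leq \mu ^{2}\leq \kappa ^{2}\leq \sup (2/S)$.

\noindent $(iii)$ The metric $a^{2}ds^{2}$ is complete.
\end{lemma}

\begin{proof}
By \eqref{flow}, every element $\gamma $ of the group generated by $\phi _{2\pi }$ satisfies $f\circ \gamma =f$, and so is an isometry. Given $x\in M^{3}$, take a ball about $x$ on which $f$ is injective. If $\gamma (x)$ lies in this ball, then $\gamma (x)=x$ and $d\gamma _{x}=\mathrm{id}$, whence $\gamma =\mathrm{id}$. The group therefore acts freely and properly discontinuously. We replace $M^{3}$ by the quotient, which is complete and to which $f$, $\xi $ and $e$ descend. The flow is now an action of the circle $\mathbb{R}/2\pi \mathbb{Z}$, and it is free by \eqref{flow}. Hence its orbit space $V$ is a connected surface, the projection $\Pi :M^{3}\rightarrow V$ is a circle bundle, and $\xi =g\circ \Pi $ for a smooth map $g:V\rightarrow \mathbb{S}^{4}$.

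The identity
\begin{equation}
dg(d\Pi (X))=-df(AX)  \label{dg}
\end{equation}
shows that $g$ is an immersion with tangent plane $df(e_{x}^{\perp })$ at $\Pi (x)$. Its normal plane there is spanned by $f(x)$ and $df(e_{x})$. By \eqref{flow}, $f$ maps each fibre of $\Pi $ onto the unit circle of the corresponding normal plane. This proves $(i)$, and the direction of the flow orients the normal bundle of $g$.

For $X\perp e_{x}$ the vector $df(X)$ is tangent to $g$, so the Weingarten formula for the normal field $f$ reads $df(X)=-dg(B_{f(x)}d\Pi (X))$. Comparing with \eqref{dg}, we see that $B_{f(x)}$ is conjugate to the inverse of $A|_{e_{x}^{\perp }}$, and so has eigenvalues $\pm 1/\lambda (x)$. Thus $g$ is minimal, and $\kappa $ and $\mu $ are the maximum and the minimum of $1/\lambda $ on the fibre. This gives $(ii)$. It also gives $|\mathcal{K}_{n}|=2\kappa \mu >0$, so the requirement $\mathcal{K}_{n}>0$ defines an orientation of $V$.

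Finally, for $X\perp e$, \eqref{dg} yields $|X|=\lambda ^{-1}|d\Pi (X)|\leq a|d\Pi (X)|$. The fibres being compact, every curve in $V$ has a lift orthogonal to $e$. If the curve has finite length for $a^{2}ds^{2}$, then its lift has finite length in $M^{3}$. So the lift converges, and hence so does the curve. This proves $(iii)$.
\end{proof}

\begin{lemma}
Let $g$ be as in Lemma 1 and let $W$ be a connected component of $\{b>0\}$. For every $m\geq 2$, the metric $h_{m}:=(a/b)^{m}a^{2}ds^{2}$ is complete on $W$.
\end{lemma}

\begin{proof}
Let $c$ be a curve in $W$ of finite $h_{m}$-length. Since $h_{m}\geq a^{4}b^{-2}ds^{2}\geq a^{2}ds^{2}$, the curve converges to a point $y\in V$, and $\int_{c}b^{-1}ds<\infty $ because $a(y)>0$. As $b$ is Lipschitz near $y$, it follows that $\int_{c}|d\log b|<\infty $. Therefore $b(y)>0$, and $y\in W$.
\end{proof}

The two global results on surfaces that we need are collected in the next lemma. Part $(i)$ is due to Cohn-Vossen \cite{CV} for noncompact surfaces, where the bound is even $2\pi $, and follows from the Gauss-Bonnet formula for compact ones. Part $(ii)$ is Bonnet's theorem.

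\begin{lemma}
Let $\Sigma $ be a connected, complete surface of positive Gaussian curvature.

\noindent $(i)$ The total curvature of $\Sigma $ is at most $4\pi $.

\noindent $(ii)$ If the curvature is bounded away from zero, then $\Sigma $ is compact.
\end{lemma}

\begin{proof}[Proof of the Theorem]
Take $g:V\rightarrow \mathbb{S}^{4}$ from Lemma 1. Its polar map has image $f(M^{3})$, and
\begin{equation*}
\mathcal{K}\leq 1,\qquad \mathcal{K}_{n}=2\kappa \mu \geq \delta :=\frac{4}{\sup S}>0.
\end{equation*}
Suppose that $g$ is not superminimal, and let $W$ be a component of the nonempty open set $\{b>0\}$. By \eqref{form} with $(p,q)=(m+2,m)$, the complete metric $h_{m}$ of Lemma 2 has curvature form
\begin{equation*}
\left( (m+1)\mathcal{K}_{n}-\mathcal{K}\right) d\sigma \geq \left( (m+1)\delta -1\right) d\sigma .
\end{equation*}
For all large $m$ this is positive, and Lemma 3 $(i)$ gives
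\begin{equation*}
\left( (m+1)\delta -1\right) \int_{W}d\sigma \leq 4\pi .
\end{equation*}
Letting $m\rightarrow \infty $, we reach a contradiction. Hence $g$ is superminimal.

If also $\inf S>0$, then $a$ is bounded by Lemma 1 $(ii)$, so the metric $a\,ds^{2}$ is complete by Lemma 1 $(iii)$. By \eqref{form} with $(p,q)=(1,0)$, its Gaussian curvature is
\begin{equation*}
\frac{\mathcal{K}_{n}}{2a}\geq \frac{\delta }{2\sup a}>0.
\end{equation*}
By Lemma 3 $(ii)$, $V$ is compact, and therefore so is $f(M^{3})=\Psi (\mathcal{N})$. Being oriented and positively curved, $V$ is diffeomorphic to $\mathbb{S}^{2}$ by the Gauss-Bonnet formula.
\end{proof}

\noindent \textbf{Remark.} The same method shows that when $\inf S>0$, all conclusions of the Theorem hold with no upper bound on $S$. Lemmas 1 and 2 do not use such a bound. Since $a$ is bounded, the metrics $a^{-1}h_{m}$ are complete on any component $W$ of $\{b>0\}$. By \eqref{form} their curvature forms are $(m+\frac{1}{2})\mathcal{K}_{n}\,d\sigma $, so Lemma 3 $(i)$ again forces $b\equiv 0$. Then $\mathcal{K}+\mathcal{K}_{n}=1$, and by \eqref{form} the complete metric $a^{2/3}ds^{2}$, a constant multiple of the one used in \cite{HSV}, has curvature $\frac{1}{3}a^{-2/3}$. This is bounded away from zero, and we conclude as before.

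It is asked in \cite{HSV} whether a complete minimal hypersurface of $\mathbb{S}^{4}$ with zero Gauss-Kronecker curvature and $S>0$ can have a Gauss image that is not superminimal. By the Theorem and the Remark, any such example must have both $\sup S=\infty $ and $\inf S=0$.

\end{document}
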